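\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal bounds for exponential maps in base spaces of submetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the bilipschitz constant of the exponential map at any point in the base of a submetry in terms of a volume ratio. For smooth total spaces the estimate is optimal. We also show that orbifold points of the base are recognized by their tangent cones.
\end{abstract}

\maketitle

\section{Introduction}

A map $P:M\to Y$ between metric spaces is a \emph{submetry} if the image of each open ball is the open ball of the same radius around the image of its center. Riemannian submersions, quotient maps of proper isometric actions and singular Riemannian foliations with closed leaves are the standard examples. In this paper $M$ is a complete, connected Riemannian manifold and $m=\dim(Y)\geq 1$.

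Kapovitch and Lytchak \cite{KL} showed that $Y$ is stratified by Riemannian manifolds $Y^j$, $0\leq j\leq m$, and has positive injectivity radius at each point $y$. So the exponential map $\exp_y$ identifies small balls $B_r(0)$ in the tangent cone $T_yY$ with the balls $B_r(y)$. Lytchak \cite[Theorem 1.1]{Lyt} proved that this identification is $(1+Cr^2)$-bilipschitz for $r<r_0$, whenever $M$ has locally bounded curvature.

The constants $C$ and $r_0$ in that theorem depend on a modulus of semicontinuity of the tangent spaces to the fibers. Suppose that $P$ is \emph{transnormal}, that is, all fibers are manifolds. Then a compactness argument controls them, in a non-explicit way, by the geometry of $M$, the injectivity radius at $y$ and a lower volume bound for $Y$ \cite[Corollary 7.4]{Lyt}. For smooth $M$, Lytchak and Wilking \cite{LW} have since proved that all strata are smooth, and that $Y$ is smooth up to the boundary along $Y^{m-1}$.

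Our main result determines how the constants depend on the geometry. It applies to all submetries of smooth manifolds and on the whole injectivity ball.

\begin{thm}\label{thm: main}
Let $M$ be smooth, let $P:M\to Y$ be a submetry and let $y=P(x_0)$. Assume that the injectivity radius of $Y$ at $y$ is at least $\rho$ and that $|\sec|\leq\rho^{-2}$ on $B_{2\rho}(x_0)$. Set
$$\nu:=\frac{\vol(B_\rho(y))}{\vol(B_\rho(0))}\,,\qquad\text{where } B_\rho(0)\subset T_yY\,.$$
Then, for every $r<\rho$, the map $\exp_y:B_r(0)\to B_r(y)$ is $\Lambda$-bilipschitz with
$$\Lambda^2=1+c\cdot\Big(\frac{r}{\nu\cdot(\rho-r)}\Big)^2\,,$$
where $c$ depends only on $m$.
\end{thm}

Neither the dimension nor the injectivity radius of $M$ enters the estimate. The volume of $Y$ is compared with that of the tangent cone, so both may be arbitrarily small. For $m\geq2$ and $r\leq\rho/2$, the bound is optimal up to the value of $c$, already for isometric actions on Euclidean spaces; see Section \ref{subsec: sharp}.

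As $r\to0$, the best constant can be computed exactly. It is governed by a quadratic form on the regular part $\Sigma_\reg$ of the space of directions $\Sigma=\Sigma_yY$, which serves as the sectional curvature at the singular point $y$.

\begin{thm}\label{thm: curv}
Let $M$ be smooth, let $P:M\to Y$ be a submetry with $m\geq2$, and let $y\in Y$. There is a bounded, continuous field $K_y$ of quadratic forms on $\Sigma_\reg$ such that, in polar coordinates and uniformly on $\Sigma_\reg$,
$$\exp_y^*g_Y=dr^2+r^2\cdot\Big(g_\Sigma-\frac{r^2}{3}K_y+O(r^3)\Big)\,.$$
Along any billiard trajectory $\gamma$ in $\Sigma$, the value $K_y(\gamma')$ is constant. The optimal bilipschitz constant of $\exp_y:B_r(0)\to B_r(y)$ equals
$$1+\frac{r^2}{6}\cdot\sup_{|\xi|=1}|K_y(\xi)|+O(r^3)\,.$$
\end{thm}

The form $K_y$ is given by an O'Neill formula, see \eqref{eq: oneill}. Under the assumptions of Theorem \ref{thm: main}, it satisfies $-\rho^{-2}\leq K_y\leq c\,(\nu\rho)^{-2}$ on unit vectors.

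If the tangent cone is a flat orbifold, the exponential map turns out to be a smooth orbifold chart. This yields:

\begin{thm}\label{thm: orb}
Let $M$ be smooth and let $P:M\to Y$ be a submetry. A point $y\in Y$ has a neighborhood isometric to a smooth Riemannian orbifold if and only if $T_yY$ is isometric to $\R^m/G$ for a finite group $G\subset O(m)$.
\end{thm}

This answers a question of Lytchak and Wilking \cite[Question 1.12]{LW}, posed there for transnormal submetries. For singular Riemannian foliations the statement is due to Lytchak and Thorbergsson \cite[Theorem 1.4]{LT}, and for $y\in Y^{m-1}$ it is contained in \cite{LW}.

Finally, we treat the non-smooth manifolds with locally bounded curvature considered in \cite{Lyt}. Here we obtain a weaker, but still explicit, estimate without transnormality.

\begin{thm}\label{thm: rough}
Let $M$ have locally bounded curvature, let $P:M\to Y$ be a submetry and let $y=P(x_0)$. Assume that $\bar B_{10\rho}(x_0)$ is convex and uniquely geodesic, with curvature between $\pm(10\rho)^{-2}$. Assume further that the injectivity radius at $y$ is at least $\rho$, and that $\vol(B_\rho(y))\geq\vartheta\rho^m$ with $0<\vartheta\leq\frac12$. Then, for $r\leq\rho/c$, the map $\exp_y:B_r(0)\to B_r(y)$ is $\Lambda$-bilipschitz with
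$$\Lambda^2=1+c\cdot\Big(\frac{r\cdot\log(1/\vartheta)}{\vartheta\cdot\rho}\Big)^2\,,$$
where $c$ depends only on $\dim(M)$.
\end{thm}

This bound is optimal up to the logarithm. We do not know whether Theorem \ref{thm: main} itself extends to non-smooth $M$.

The proofs take the qualitative theorem of \cite{Lyt} as their starting point. We differentiate the family of differentials $D_zP$ along the fiber over $y$ and obtain an exact formula for the metric of $Y$. The idea of describing this metric by Jacobi fields and the second fundamental form at a single point of the fiber comes from \cite{LW}. The passage from a volume bound to a pointwise bound rests on a Harnack inequality for quadratic first integrals of the billiard flow, Proposition \ref{prop: harnack}, which is uniform under collapse. It combines De Giorgi's iteration with a variant of Serre's inequality for divergence-free positive tensors \cite{Serre}; see \cite{WYZ} for related inequalities in non-negative curvature.

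\section{Preliminaries}

\subsection{Notation}
We write $d$ for distances, $d_p$ for the distance function to $p$, and $\vol$ for the top-dimensional Hausdorff measure. Geodesics are minimizing. The injectivity radius at $y$ is at least $\rho$ if a geodesic of length $\rho$ starts at $y$ in every direction. In this case $\exp_y:B_\rho(0)\to B_\rho(y)$ is a homeomorphism, and $\log_y$ denotes its inverse.

The letter $c$ stands for positive constants which may change from line to line. They depend only on $m$, except in Section \ref{sec: rough}, where they depend on $\dim(M)$.

\subsection{Structure of the base}\label{subsec: base}
Let $P:M\to Y$ be a submetry, where $M$ has locally bounded curvature. We use the following results.

\begin{enumerate}
\item $Y$ inherits the local lower curvature bounds of $M$, and small balls around any point are convex. The regular part $Y_\reg=Y^m$ is open, dense and of full measure, and it contains all geodesics between its points. It carries a Lipschitz continuous Riemannian metric $g_Y$, and $P$ is a $\mathcal C^{1,1}$ Riemannian submersion over it \cite[Theorems 1.2, 1.3, 1.6, Proposition 3.1]{KL}.
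\item If $M$ is smooth, then $Y^m\cup Y^{m-1}$ is a smooth Riemannian manifold with totally geodesic boundary $Y^{m-1}$ \cite[Theorems 1.2, 1.3]{LW}.
\item $\exp_y$ is bilipschitz near $0$. Within the injectivity radius, it maps the regular part of $T_yY$ onto the regular part of $Y$ \cite[Theorem 1.1, Corollary 6.3]{Lyt}.
\end{enumerate}

\subsection{Infinitesimal structure}
Any fiber $L=P^{-1}(y)$ has positive reach and contains an open, dense subset which is a $\mathcal C^{1,1}$-submanifold. We call its points the \emph{manifold points} of $L$. At a manifold point $z$, the \emph{horizontal space} $H^z$ is the normal space of $L$. The differential $D_zP:H^z\to T_yY$ is a positively homogeneous, norm-preserving submetry. It restricts to a submetry from the unit sphere onto $\Sigma_yY$. For $h\in H^z$ shorter than the injectivity radius at $y$,
\begin{equation}\label{eq: commute}
P(\exp_z(h))=\exp_y(D_zP(h))\,.
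\end{equation}
See \cite[Sections 3, 5 and Proposition 7.3]{KL} and \cite[Sections 2.5, 3]{Lyt}. In particular, the results of Section \ref{subsec: base} apply to $T_yY$ and $\Sigma_yY$, as base spaces of smooth manifolds.

\begin{lem}\label{lem: section}
Let $Q:\R^k\to C$ be a submetry, $m=\dim(C)$ and $p\in C^m\cup C^{m-1}$. Let $\pi_p:\R^m\to T_pC$ be an isometry, respectively a folding onto the half-space $T_pC$. Then there are $h\in Q^{-1}(p)$ and a linear isometric embedding $\iota:\R^m\to\R^k$ such that $Q(h+\iota w)=\exp_p(\pi_p(w))$ for all small $w$.
\end{lem}

\begin{proof}
Let $h$ be a manifold point of $Q^{-1}(p)$. By \eqref{eq: commute}, it suffices to find $\iota:\R^m\to H^h$ with $D_hQ\circ\iota=\pi_p$. For regular $p$, take the horizontal lift.

Otherwise, write $T_pC=\R^{m-1}\times[0,\infty)$. The first $m-1$ components of $D_hQ$ form a homogeneous submetry $H^h\to\R^{m-1}$. Each of them is $1$-Lipschitz and isometric on some line, hence linear. Since norms are preserved, $D_hQ$ has the form $(w_1,w_2)\mapsto(w_1,|w_2|)$ for an orthogonal splitting $H^h=\R^{m-1}\oplus\R^j$ with $j\geq1$. Any line in $\R^j$ now provides $\iota$.
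\end{proof}

\subsection{Billiard trajectories}\label{subsec: billiard}
Let $\Sigma$ be the base of a submetry from a unit sphere, with $l=\dim(\Sigma)\geq1$. A \emph{billiard trajectory} is a unit speed curve in $\Sigma^l\cup\Sigma^{l-1}$ which is a local geodesic in $\Sigma_\reg$ and is reflected at the boundary $\Sigma^{l-1}$.

Let $l\geq2$. Let $\hat\Sigma$ be the double of $\Sigma$, or $\Sigma$ itself if it has no boundary. This is an Alexandrov space of curvature $\geq1$ without boundary \cite{Per}. On such a space, almost every unit vector generates a local geodesic defined on $\R$, and the resulting flow preserves the Liouville measure \cite[Theorem 1.6]{KLP}, \cite[Theorem 1.4]{BMS}. Tangent cones are isometric along a local geodesic \cite{Pet}. Hence the local geodesics of $\hat\Sigma$ starting over $\Sigma_\reg$ project to billiard trajectories.

We obtain a measure preserving \emph{billiard flow}, defined almost everywhere on the unit tangent bundle of $\Sigma_\reg$. For $q\in\Sigma$, the function $d_q$ lifts to a minimum of distance functions on $\hat\Sigma$. Therefore, along any trajectory $\gamma$,
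\begin{equation}\label{eq: concave}
t\mapsto\tfrac12d(q,\gamma(t))^2-\tfrac12t^2\quad\text{is concave.}
\end{equation}

\section{Differentials along a fiber}

\subsection{A family of submetries}\label{subsec: family}
We fix $y=P(x_0)$ and $L=P^{-1}(y)$, and set $C=T_yY$ and $\Sigma=\Sigma_yY$. We rescale so that $\rho=1$. For given $x_0$, the assumptions on curvature and injectivity radius in Theorem \ref{thm: main} or \ref{thm: rough} hold for all small $\rho$. Hence we may also use them when proving Theorems \ref{thm: curv} and \ref{thm: orb}.

Choose a small open set $U\subset L$ of manifold points close to $x_0$. Choose linear isometries $I_z:\R^k\to H^z$ which depend Lipschitz continuously on $z\in U$. Set
$$\Phi(z,h):=\exp_z(I_zh)\,,\qquad Q_z:=D_zP\circ I_z:\R^k\to C\,.$$
Each $Q_z$ is a homogeneous submetry. By \eqref{eq: commute},
\begin{equation}\label{eq: family}
P(\Phi(z,h))=\exp_y(Q_z(h))\qquad\text{for }|h|<1\,.
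\end{equation}
Since $\log_y$ is Lipschitz near $y$, homogeneity provides a finite number $b$ with
\begin{equation}\label{eq: b}
d(Q_z(h),Q_{z'}(h))\leq b\cdot|h|\cdot d(z,z')\,.
\end{equation}
Our task is to estimate $b$.

\subsection{The normal exponential map}
From here to the end of Section \ref{sec: exp}, the manifold $M$ is smooth. Choose a point $x\in U$ at which $z\mapsto I_z$ is differentiable. Then $L$ is twice differentiable at $x$. We identify $\R^k$ with $H^x$ and write $Q=Q_x$. For $h\in H^x$, let $S_h$ be the shape operator of $L$ at $x$, extended by $0$ on $H^x$. After rotating the frame, we may assume that $\nabla_v(I_zh)=-S_hv$ for all $v\in T_xL$.

For $v\in T_xL$ and $w\in H^x$, let $J$ be the Jacobi field along $t\mapsto\exp_x(th)$ with $J(0)=v$ and $J'(0)=w-S_hv$. Let $E_h(v+w)\in T_xM$ be the parallel translate of $J(1)$. The endomorphism $E_h$ depends smoothly on $h$. Up to parallel translation, it is the differential of $\Phi$ at $(x,h)$.

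\begin{lem}\label{lem: tube}
For $r=|h|<1$ we have
$$\|S_h\|\leq2r\,,\qquad\|E_h-(\mathrm{Id}-S_h)\|\leq cr^2\,,\qquad\|E_h^{-1}\|\leq\frac{c}{1-r}\,.$$
\end{lem}

\begin{proof}
Let $e\in H^x$ be a unit vector. By \eqref{eq: commute}, the geodesic $\gamma(t)=\exp_x(te)$ realizes the distance to $L$ on $[0,1]$. So, for any vector field $V$ along $\gamma$ with $V(0)\in T_xL$ and $V(1)=0$,
\begin{equation}\label{eq: index}
\int_0^1\big(|V'|^2-\langle R(V,\gamma')\gamma',V\rangle\big)\,dt\geq\langle S_eV(0),V(0)\rangle\,.
\end{equation}
Taking for $V$ a parallel field multiplied by $1-t$, and using both $e$ and $-e$, we get $\|S_e\|\leq2$. The second estimate follows from the Jacobi equation. Hence $\|E_h^{-1}\|\leq2$ for $r\leq r_0$, with a universal $0<r_0\leq\frac14$.

Let $r>r_0$ and $h=re$. Consider the Jacobi field $J$ along $\gamma$ with $J(0)=v$ and $J'(0)=w/r-S_ev$. Then $|J(r)|=|E_h(v+w)|$ and $|J(r_0)|\geq\frac{r_0}2|v+w|$. Apply \eqref{eq: index} to the field which equals $J$ on $[0,t]$ and decreases linearly to $0$ on $[t,1]$. This gives
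$$\langle J'(t),J(t)\rangle\geq-\Big(\frac1{1-t}+1\Big)\cdot|J(t)|^2\,.$$
Integration yields $|J(r)|\geq(1-r)\cdot|J(r_0)|/c$.
\end{proof}

\subsection{A formula for the metric}
We call $h\in H^x$ \emph{regular} if $Q(h)\in C_\reg$. Near such a point $Q$ is a $\mathcal C^1$ Riemannian submersion, with horizontal space $H^h$. Since $\exp_y\circ Q=P\circ\exp_x$, the map $\exp_y$ is $\mathcal C^1$ on $C_\reg\cap B_1(0)$. Near $0$ it is also bilipschitz, hence a $\mathcal C^1$-diffeomorphism between the regular parts.

By \eqref{eq: family}, the map $(z,h)\mapsto Q_z(h)$ is therefore differentiable at $(x,h)$ for all small regular $h$. By homogeneity, the same holds for all regular $h$. For $\xi\in H^h$, define $A(h,\xi)\in T_xL$ by
$$\langle A(h,\xi),v\rangle=\langle\partial_vQ_z(h),D_hQ(\xi)\rangle\,,\qquad v\in T_xL\,,$$
where $\partial_v$ is the derivative in $z$ at $x$. This vector is linear in $\xi$. Homogeneity, the identity $|Q_z(h)|=|h|$ and \eqref{eq: b} give, for $t>0$,
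\begin{equation}\label{eq: hom}
A(th,\xi)=tA(h,\xi)\,,\qquad A(h,h)=0\,,\qquad|A(h,\xi)|\leq b\,|h|\,|\xi|\,.
\end{equation}

\begin{prop}\label{prop: formula}
The map $\exp_y$ is a $\mathcal C^1$-diffeomorphism between the regular parts of $B_1(0)$ and $B_1(y)$. Let $h$ be regular with $|h|<1$, and let $\xi\in H^h$. Denote by $\|\xi\|_h$ the norm of the covector $\langle D_hQ(\xi),\cdot\rangle$ with respect to $\exp_y^*g_Y$. Then
\begin{equation}\label{eq: formula}
\|\xi\|_h=\big|(E_h^*)^{-1}\big(\xi+A(h,\xi)\big)\big|\,.
\end{equation}
Moreover, $A$ is continuous.
\end{prop}

\begin{proof}
Differentiating \eqref{eq: family} at $(x,h)$, we obtain
$$DP\circ E_h\,(v+w)=D\exp_y\big(\partial_vQ_z(h)+D_hQ(w)\big)\,.$$
The left side is surjective by Lemma \ref{lem: tube}, so $D\exp_y$ is invertible.

Let $\eta$ be the tangent vector of $Y$ with $(D\exp_y)^*\eta=D_hQ(\xi)$. Let $u=(DP)^*\eta$ be its horizontal lift. Then $|u|=|\eta|=\|\xi\|_h$. The adjoint of the identity above reads $E_h^*u=\xi+A(h,\xi)$. This proves \eqref{eq: formula}. It also shows that $A$ is continuous, because $u$ depends continuously on $(h,\xi)$.
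\end{proof}

Note that the singular values of the map $\xi\mapsto\eta$ are those of $D\log_y$.

\subsection{A conservation law}
We call a unit speed segment in $H^x$ \emph{horizontal} if each of its points $h$ satisfies $d(Q(h),Q(h'))=|h-h'|$ for all nearby points $h'$ of the segment.

\begin{lem}\label{lem: conserve}
Consider a horizontal segment with direction $\xi$, all but finitely many points of which are regular. Then $A(h,\xi)$ has the same value at all regular points $h$ of the segment.
\end{lem}

\begin{proof}
Let $h$ be any interior point of the segment, regular or not, and set $p=Q(h)$. Consider $h_+=h+s\xi$ and $h_-=h-t\xi$ for small $s,t>0$. The points $Q(h_\pm)$ are regular and lie in the interior of geodesics starting at $p$. So $d_p$ is differentiable at these points, with gradients $\pm D_{h_\pm}Q(\xi)$.

Let $z\in U$ be close to $x$. Since $Q_z$ is a submetry, \eqref{eq: b} provides a point $h_z\in Q_z^{-1}(p)$ with $|h_z-h|=O(d(x,z))$. As $h$ lies between $h_-$ and $h_+$,
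\begin{align*}
d_p(Q_z(h_+))+d_p(Q_z(h_-))&\leq|h_+-h_z|+|h_--h_z|\\
&\leq s+t+O(d(x,z)^2)\,.
\end{align*}
At $z=x$, the left side is differentiable and equals $s+t$. Hence its derivative vanishes, which means that $A(h_+,\xi)=A(h_-,\xi)$. Thus $A(\cdot,\xi)$ is constant on a punctured neighborhood of each point. The claim follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: curv}]
Let $h$ be a regular unit vector, and let $\xi\in H^h$ be a unit vector orthogonal to $h$. Set $R_h=R(\cdot,h)h$. By the Jacobi equation,
$$E_{rh}(v+w)=v+w-rS_hv-\frac{r^2}2R_hv-\frac{r^2}6R_hw+O(r^3)\,.$$
Consider the solution $u$ of $E_{rh}^*u=\xi+rA(h,\xi)$. Its component in $T_xL$ is $rA(h,\xi)+O(r^2)$. Its component in $H^x$ is $\xi+\frac{r^2}6(R_h\xi)^\perp+O(r^3)$. So \eqref{eq: formula} gives
$$\|\xi\|_{rh}^2=1+\frac{r^2}3\big(\sec_M(h\wedge\xi)+3|A(h,\xi)|^2\big)+O(r^3)\,.$$
By \eqref{eq: hom}, the error term is uniform in $h$ and $\xi$. The left side depends only on $r$ and on the vector $D_hQ(\xi)$, which is tangent to $\Sigma_\reg$. Therefore
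\begin{equation}\label{eq: oneill}
K_y(D_hQ(\xi)):=\sec_M(h\wedge\xi)+3|A(h,\xi)|^2
\end{equation}
defines a bounded, continuous field of quadratic forms on $\Sigma_\reg$. Since $d_y\circ\exp_y=|\cdot|$, the radial field has unit length and is orthogonal to the spheres with respect to $\exp_y^*g_Y$. Passing from covectors to vectors, we obtain the stated expansion.

Let $\gamma$ be a billiard trajectory. By Lemma \ref{lem: section}, near any given time $\gamma$ is the radial projection of a curve $Q(h+t\xi)$. Here $h,\xi$ are orthonormal and $h+t\xi$ is a horizontal segment, regular for $t\neq0$. The velocity of $\gamma$ lifts to the orthonormal pair
$$h_t=\frac{h+t\xi}{\sqrt{1+t^2}}\,,\qquad\xi_t=\frac{\xi-th}{\sqrt{1+t^2}}\,.$$
This pair spans a fixed plane, and $A(h_t,\xi_t)=A(h+t\xi,\xi)$ by \eqref{eq: hom}. So $K_y(\gamma')$ is constant, by Lemma \ref{lem: conserve}.

For small $r$, the regular parts of $B_r(0)$ and $B_r(y)$ are convex and dense in these balls. Hence the Lipschitz constants of $\exp_y$ and $\log_y$ are the suprema of the norms of their differentials. The last claim now follows from the expansion.
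\end{proof}

\section{A Harnack inequality}

In this section $\Sigma$ is the base of a submetry from a unit sphere, and $l=m-1\geq1$ is its dimension. We normalize the measures on $\Sigma$, on its unit tangent spheres $S_p$ and on its unit tangent bundle to have total mass $1$. We write $|W|$ for the measure of $W\subset\Sigma$.

\begin{prop}\label{prop: harnack}
Let $\Gamma$ be a bounded, continuous field of non-negative quadratic forms on $\Sigma_\reg$, such that $\Gamma(\gamma')$ is constant along all billiard trajectories $\gamma$. Let $F(p)^2$ be the largest eigenvalue of $\Gamma$ at $p$, with $F\geq0$. If $a:=\sup F>0$, then
$$\int_\Sigma\frac1F\leq\frac ca\,.$$
\end{prop}

If $l=1$, then $F$ is constant. So we assume $l\geq2$.

\subsection{An inequality for invariant functions}
The next lemma is the analogue of Serre's inequality \cite{Serre}. Like the original, it is proved by optimal transport. The Jacobian estimate in the proof follows \cite{CMS}.

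\begin{lem}\label{lem: serre}
Let $\psi\geq0$ be a bounded measurable function on the unit tangent bundle of $\Sigma_\reg$, invariant under the billiard flow. Let $W\subset\Sigma_\reg$ be a Borel set and let $\alpha\geq0$. Assume that, for all $p\in W$ and all non-negative quadratic forms $B$ on $T_p\Sigma$,
$$\int_{S_p}\psi(\xi)\,B(\xi)\,d\xi\geq\frac\alpha l\cdot\tr B\,.$$
Then $\alpha\cdot|W|^{1-1/l}\leq\int\psi$.
\end{lem}

\begin{proof}
We may assume $|W|>0$. Consider an optimal coupling, for the cost $\frac12d^2$, between the normalized measures on $W$ and on $\Sigma$. By Kantorovich duality \cite[Theorem 5.10]{Vil}, there is a continuous function $\chi$ with the following property. The coupling is concentrated on the pairs $(p,q)$ which realize the minimum in
$$\phi(p):=\min_{q\in\Sigma}\big(\tfrac12d(p,q)^2-\chi(q)\big)\,.$$
By \eqref{eq: concave}, the function $\phi(\gamma(t))-\frac12t^2$ is concave along all trajectories. By Alexandrov's theorem \cite[Theorem 14.1]{Vil}, at almost every point of $\Sigma_\reg$ the function $\phi$ has a second order expansion and $\nabla\phi$ is differentiable. At these points $B:=g_\Sigma-\nabla^2\phi$ is non-negative.

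For the trajectory $\gamma_\xi$ with initial vector $\xi$, consider
$$\psi(\xi)\cdot\Big(1-\frac{\phi(\gamma_\xi(t))+\phi(\gamma_\xi(-t))-2\phi(\gamma_\xi(0))}{t^2}\Big)\,.$$
This function of $\xi$ is non-negative. Its integral equals $\int\psi$, since the flow preserves both $\psi$ and the measure. Letting $t\to0$ and using Fatou's lemma, we get
$$\int\psi\geq\int\psi(\xi)B(\xi)\geq\frac\alpha l\int_W\tr B\,.$$
It remains to prove that $\frac1l\tr B\geq|W|^{-1/l}$ almost everywhere on $W$.

If $\phi$ is differentiable at $p$, then the minimizer $q$ is unique and equals $T(p):=\exp_p(-\nabla\phi(p))$. Thus $T$ sends the normalized measure on $W$ to that on $\Sigma$. In particular, for almost all $p\in W$ the point $T(p)$ is regular, and the geodesic from $p$ to $T(p)$ lies in the smooth manifold $\Sigma_\reg$.

Parametrize this geodesic by $[0,1]$. Let $\mathcal J(t)$ be the matrix solution of the Jacobi equation along it with $\mathcal J(0)=\mathrm{Id}$ and $\mathcal J'(0)=-\nabla^2\phi$. At almost all $p\in W$, the map $T$ is differentiable relative to its domain, with differential $\mathcal J(1)$. For Borel sets $W'$ of such points, the area formula gives
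$$\frac{|W'|}{|W|}\leq|T(W')|\leq\int_{W'}|\det\mathcal J(1)|\,.$$
So $|\det\mathcal J(1)|\geq1/|W|$ almost everywhere on $W$.

The function $\frac12d_{T(p)}^2-\phi$ has a minimum at $p$. By the second variation formula, \eqref{eq: index} holds along our geodesic with right side $\nabla^2\phi(V(0),V(0))$, for all $V$ with $V(1)=0$. Hence $\mathcal J(t)$ is invertible for $t<1$. The Riccati equation and the non-negativity of the curvature show that $(\det\mathcal J)^{1/l}$ is concave on $[0,1]$. Therefore
$$|W|^{-1/l}\leq(\det\mathcal J(1))^{1/l}\leq1-\tfrac1l\tr\nabla^2\phi=\tfrac1l\tr B\,.\qedhere$$
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{prop: harnack}]
Set $\theta=\frac1{l-1}$. At a point $p$, let $e$ be a unit eigenvector of $\Gamma$ for the largest eigenvalue. Then
\begin{equation}\label{eq: top}
\Gamma(\xi)\geq F(p)^2\cdot\langle\xi,e\rangle^2\,.
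\end{equation}

We first show that $F>a/2$ on a definite portion of $\Sigma$. Let $0<s<t$ and $\delta=1-s/t$. Take $W=\{F>t\}$, and let $\psi$ be the characteristic function of $\{\Gamma>s^2\}$. By \eqref{eq: top}, at points of $W$ we have $\psi=1$ on the cap $\{\langle\xi,e\rangle\geq1-\delta\}$. This cap has radius at least $\sqrt\delta$, so its matrix of second moments is at least $\delta^{(l+1)/2}/c\geq\delta^l/c$. Moreover, $\psi$ vanishes over $\{F\leq s\}$. Lemma \ref{lem: serre} yields
$$|\{F>t\}|^{1-1/l}\leq c\,\delta^{-l}\cdot|\{F>s\}|\,.$$
Set $t_j=\frac a4(3-2^{-j})$ and $u_j=|\{F>t_j\}|$. Then $u_{j+1}\leq c\,4^{lj}u_j^{1+\theta}$. If $u_0$ is smaller than some $\varepsilon=\varepsilon(l)>0$, induction gives $u_j\leq4^{-lj/\theta}u_0\to0$. This is impossible, since $\{F>3a/4\}$ is open and non-empty. Hence
\begin{equation}\label{eq: half}
f(s):=|\{F\leq s\}|\leq1-\varepsilon\qquad\text{for }0<s\leq a/2\,.
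\end{equation}

Next, we control the small values of $F$. The function
$$\omega(s):=\int_\Sigma\min\{1,s/F\}$$
is positive, concave and at most $1$. For almost all $s>0$,
$$\omega'(s)=\int_{\{F>s\}}\frac1F\qquad\text{and}\qquad\omega=f+s\omega'\,.$$
Apply Lemma \ref{lem: serre} to $W=\{F\leq s\}$ and the characteristic function $\psi$ of $\{\Gamma\leq s^2\}$. Over $W$ we have $\psi=1$, so we may take $\alpha=1$. At a point $p\notin W$, we have $\int_{S_p}\psi\leq cs/F(p)$ by \eqref{eq: top}. Thus
$$f^{1-1/l}\leq f+cs\omega'\,.$$
For $s\leq a/2$, \eqref{eq: half} gives $f\leq(1-\varepsilon)^{1/l}f^{1-1/l}$. So the first term on the right can be absorbed, and
$$f\leq f^{1-1/l}\leq cs\omega'\leq c\,\omega\,.$$
This has two consequences. First, $\omega\leq cs\omega'$, so that $\omega(s)\leq(2s/a)^\beta$ for some $\beta=\beta(l)>0$. Second, $f\leq c\,\omega^{1+\theta}$. Together they imply
$$\frac d{ds}\log\frac{\omega(s)}s=-\frac f{s\omega}\geq-\frac cs\Big(\frac{2s}a\Big)^{\beta\theta}\,.$$
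The integral of the right side over $(0,a/2)$ depends only on $l$. Hence $\omega(s)/s\leq c/a$ for all $s\leq a/2$. Letting $s\to0$ finishes the proof.
\end{proof}

\section{Exponential map in the base}\label{sec: exp}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Recall that $\rho=1$. By Lemma \ref{lem: tube} we have $\|E_h\|\leq c$. So \eqref{eq: formula} gives
\begin{equation}\label{eq: lower}
|\xi|^2+|A(h,\xi)|^2\leq c\,\|\xi\|_h^2\,.
\end{equation}
In particular, $\|D\exp_y\|\leq c$ and $\nu\leq c$. We claim that
\begin{equation}\label{eq: abound}
|A(h,\xi)|\leq\frac c\nu\cdot|h|\,|\xi|\,.
\end{equation}

If $m=1$, then $A=0$ by \eqref{eq: hom}. Let $m\geq2$ and set $\Gamma=K_y+g_\Sigma$. For orthonormal $h,\xi$ as in \eqref{eq: oneill},
$$3|A(h,\xi)|^2\leq\Gamma(D_hQ(\xi))\leq3|A(h,\xi)|^2+2\,.$$
By Theorem \ref{thm: curv}, Proposition \ref{prop: harnack} applies to $\Gamma$. We use its notation and may assume $a>0$.

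Let $p\in\Sigma_\reg$ and $0<r<1$. By \eqref{eq: lower}, all singular values of $D\log_y$ at $\exp_y(rp)$ are at least $1/c$, and the largest one is at least $rF(p)/c$. Thus the Jacobian of $\exp_y$ at $rp$ is at most $c/(rF(p))$. With the normalized measure on $\Sigma$, we get
$$\nu\leq c\int_0^1r^{m-2}\,dr\cdot\int_\Sigma\frac1F\leq\frac ca\,.$$
So $a\leq c/\nu$. This proves \eqref{eq: abound}, as well as the upper bound for $K_y$ mentioned in the introduction.

Let $r=|h|$ and $|\xi|=1$. If $r\leq r_0$, with $r_0$ as in the proof of Lemma \ref{lem: tube}, then
$$\|(E_h^*)^{-1}-(\mathrm{Id}-S_h)^{-1}\|\leq cr^2\,.$$
The operator $(\mathrm{Id}-S_h)^{-1}$ fixes $H^x$ pointwise, preserves $T_xL$ and has norm at most $2$. Hence \eqref{eq: formula} and \eqref{eq: abound} give
$$(1+cr^2)^{-1}\leq\|\xi\|_h^2\leq(1+cr^2)\cdot\big(1+4|A(h,\xi)|^2\big)\leq1+c\,r^2/\nu^2\,.$$
If $r\geq r_0$, then Lemma \ref{lem: tube} gives $\frac1c\leq\|\xi\|_h\leq\frac c{\nu(1-r)}$. So, at regular points within distance $r<1$ from $0$ and from $y$ respectively,
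\begin{equation}\label{eq: diff}
\|D\exp_y\|^2\leq1+cr^2\,,\qquad\|D\log_y\|^2\leq1+c\Big(\frac r{\nu(1-r)}\Big)^2\,.
\end{equation}

The regular part of $B_r(0)$ is convex and dense, so the required bound for $\exp_y$ follows. To treat $\log_y$, let $y_1,y_2\in B_r(y)$ be regular. If $d(y_1,y_2)\leq1-r$, then a geodesic between them lies in the regular part of $B_{r'}(y)$, where $r'=r+\min\{r,\frac{1-r}2\}$. Since $\frac{r'}{1-r'}\leq\frac{4r}{1-r}$, the bound follows from \eqref{eq: diff}. Otherwise,
$$d(\log_yy_1,\log_yy_2)\leq2r\leq\frac{2r}{1-r}\cdot d(y_1,y_2)\,.\qedhere$$
\end{proof}

\subsection{Sharpness}\label{subsec: sharp}
Let $m\geq2$ and $0<\varepsilon\leq1$. Let $\R$ act on $M=\mathbb C\times\R\times\R^{m-2}$ by the screw motions $(z,s,w)\mapsto(e^{it}z,s+\varepsilon t,w)$. The quotient $Y$ is the product of $\R^{m-2}$ and the plane with the metric
$$d\tau^2+\frac{\varepsilon^2\tau^2}{\varepsilon^2+\tau^2}\,d\varphi^2\,.$$
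The injectivity radius at the origin $y$ is infinite, and we take $\rho=1$. The Jacobian of $\exp_y$ is $\varepsilon/\sqrt{\varepsilon^2+\tau^2}$. Hence $\varepsilon/\sqrt2\leq\nu\leq c\,\varepsilon$. Any bilipschitz constant $\Lambda$ of $\exp_y$ on $B_r(0)$ satisfies
$$\Lambda^2\geq1+\frac{r^2}{\varepsilon^2}\geq1+\frac{r^2}{2\nu^2}\,.$$
Thus, for $r\leq\rho/2$, the dependence on $r$ and $\nu$ in Theorem \ref{thm: main} cannot be improved. The same examples show that Theorem \ref{thm: rough} is optimal up to the logarithm.

The factor $(\rho-r)^{-1}$ is needed as well. If $M=Y$ is the product of $\R^{m-1}$ and a circle of length $2\rho$, then $\nu=1$ and $\Lambda\geq r/(\rho-r)$.

\subsection{Orbifold points}

\begin{proof}[Proof of Theorem \ref{thm: orb}]
The condition is clearly necessary. Assume that $C=\R^m/G$, with projection $\pi:\R^m\to C$. Call a point of $\R^m$ \emph{regular} if its stabilizer is trivial, and a \emph{wall point} if its stabilizer is generated by one reflection. On the regular part of the unit ball $D\subset\R^m$, consider the $G$-invariant metric $\hat g=(\exp_y\circ\pi)^*g_Y$. We will show that it extends to a smooth metric on $D$.

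Let $p\in D$ be a regular point or a wall point. By Lemma \ref{lem: section}, there is an affine isometric embedding $\sigma:\R^m\to H^x$ with $Q\circ\sigma=\pi$ on a small ball $O$ around $p$. Since $|\sigma q|=|q|$ on $O$, the map $\sigma$ is linear. For regular $q\in O$, define a linear map $X(q):\R^m\to T_xL$ by
$$X(q)\xi:=A(\sigma q,\sigma\xi)\,.$$
For regular $q,q'\in O$, the segment from $\sigma q$ to $\sigma q'$ is horizontal and contains at most one non-regular point. So Lemma \ref{lem: conserve} gives
$$X(q)(q-q')=X(q')(q-q')\,.$$
Take $q'=q_0,\dots,q_m$ affinely independent and subtract these identities. We see that each $X(q)(q_i-q_0)$ is an affine function of $q$. Hence $X$ is the restriction of an affine map on $\R^m$. By \eqref{eq: formula}, the $\hat g$-norm of the covector $\langle\xi,\cdot\rangle$ at a regular point $q\in O$ equals
\begin{equation}\label{eq: chart}
\big|(E_{\sigma q}^*)^{-1}\big(\sigma\xi+X(q)\xi\big)\big|\,.
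\end{equation}
This expression defines a smooth Riemannian metric on the whole ball $D$. In particular, $\hat g$ extends smoothly across all wall points.

The mirrors of the reflections in $G$ cut $\R^m$ into open convex chambers. Fix a chamber $\Omega$. Its regular part is connected, being the complement of finitely many subspaces of codimension at least $2$. Take $\sigma$ as above, for a regular point $p\in\Omega\cap D$. The set of regular points near which $Q\circ\sigma=\pi$ is open. It is also closed in the regular part. Indeed, at a regular limit point both maps have the same value and the same differential, so they agree nearby, by \eqref{eq: commute} applied to $Q$.

Thus $Q\circ\sigma=\pi$ on $\Omega$. The map $X$ is locally affine on the regular part of $\Omega$, hence affine. So \eqref{eq: chart} provides a smooth metric $g_\Omega$ on $D$ which coincides with $\hat g$ on the regular part of $\Omega\cap D$.

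Let two chambers $\Omega,\Omega'$ share a facet. Then $g_\Omega$ and $g_{\Omega'}$ agree to infinite order at the wall points of this facet, and by continuity on the whole closed facet. Any two chambers whose closures contain a point $q$ are joined by a chain of chambers in which consecutive members share a facet containing $q$. Hence the metrics $g_\Omega$ fit together to a smooth $G$-invariant metric $\hat g$ on $D$.

The map $\exp_y$ induces a homeomorphism $(D,\hat g)/G\to B_1(y)$, which is a Riemannian isometry between the regular parts. On both sides the regular points are dense, and nearby regular points are joined by geodesics consisting of regular points. Therefore this map is an isometry near $0$.
\end{proof}

\section{Manifolds with bounded curvature}\label{sec: rough}

We now work under the assumptions of Theorem \ref{thm: rough}, with $\rho=1$ and the notation of Section \ref{subsec: family}. Jacobi fields will be replaced by estimates for distances.

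\subsection{The metric in a tube}

\begin{lem}\label{lem: rough}
There is $r_0>0$, depending only on $\dim(M)$, such that the following holds for a suitable choice of $U$ and of the frame $I_z$. Let $r\leq r_0$, let $|h|,|h'|\leq r$ and let $s=d(z,z')\leq r$. Then the distance $\Delta$ between $\Phi(z,h)$ and $\Phi(z',h')$ satisfies
$$\tfrac12s^2+(1-cr^2)\,|h-h'|^2\leq\Delta^2\leq2s^2+(1+cr^2)\,|h-h'|^2\,.$$
\end{lem}

\begin{proof}
The closest-point projection onto $L$ is uniquely defined within distance $1$ of $L$. As shown in the proof of \cite[Lemma 2.4]{Lyt}, there are distance coordinates near $x_0$, with uniform bounds, in which $L$ has reach at least $1/c$. In these coordinates, the second fundamental form of $U$ is bounded by $c$ almost everywhere. After shrinking $U$, the Gram--Schmidt process provides a frame with
$$|\tau I_{z'}h-I_zh|\leq c\,s\,|h|\,,$$
where $\tau$ is the parallel translation from $z'$ to $z$.

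Set $v=\exp_z^{-1}(z')$. For any unit vector $e\in H^z$, the point $z$ is the closest point of $L$ to $\exp_z(\pm e/2)$. By Toponogov's theorem, the component of $v$ in $H^z$ has length at most $cs^2\leq crs$.

We use two estimates from \cite[Section 6]{BK}, in the form given in \cite[Section 2.4]{Lyt}. The map $\exp_z$ is $(1+cr^2)$-bilipschitz on $B_{3r}(0)$, and
$$d\big(\exp_{z'}(u),\exp_z(v+\tau u)\big)\leq cr^2s\qquad\text{for }|u|\leq r\,.$$
They yield, with uniform error terms,
$$\Delta=(1+O(r^2))\cdot|v+I_z(h'-h)|+O(rs)\,.$$
Hence
$$\Delta^2=(1+O(r^2))\cdot(s^2+|h-h'|^2)+O(rs)\cdot(s+|h-h'|)\,.$$
It remains to use $crs\,|h-h'|\leq\frac14s^2+c^2r^2|h-h'|^2$ and to choose $r_0$ small.
\end{proof}

Thus $\Phi$ is locally bilipschitz on $U\times B_{r_0}(0)$. By invariance of domain, it is open. Moreover, $P$ is a submetry and $P\circ\Phi$ maps $U\times B_r(0)$ onto $B_r(y)$. So any local Lipschitz bound for a map $f\circ P\circ\Phi$, measured by $\Delta$, is also a local Lipschitz bound for $f$.

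We apply this to $f=\log_y$. By \eqref{eq: b}, for $|h|,|h'|\leq r$,
$$d(Q_z(h),Q_{z'}(h'))\leq brs+|h-h'|\,.$$
Lemma \ref{lem: rough} and the Cauchy--Schwarz inequality show, for $r\leq r_0$, that
\begin{equation}\label{eq: roughlip}
\log_y\text{ is locally }\sqrt{1+c(1+b^2)r^2}\text{-Lipschitz on }B_r(y)\,.
\end{equation}
Lifting geodesics of $C$ along $Q_z$, we also see that $\exp_y$ is $(1+cr^2)$-Lipschitz on $B_r(0)$. We may assume that $1+cr_0^2\leq2$.

\subsection{A bound in terms of the volume}

\begin{proof}[Proof of Theorem \ref{thm: rough}]
For $p\in B_{r_0}(0)\subset C$, let $\lambda(p)\geq1$ be the pointwise Lipschitz constant of $\log_y$ at $\exp_y(p)$. We first show that
\begin{equation}\label{eq: key}
d_p\circ\log_y\text{ is locally }c\lambda(p)\text{-Lipschitz on }B_{r_0}(y)\,.
\end{equation}

Let $h\in Q_z^{-1}(p)$, so that $P(\Phi(z,h))=\exp_y(p)$. By Lemma \ref{lem: rough}, the point $P(\Phi(z',h))$ has distance at most $2s$ from $\exp_y(p)$, where $s=d(z,z')$. If $s$ is small, depending only on $p$, it follows that
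$$d\big(h,Q_{z'}^{-1}(p)\big)=d(Q_{z'}(h),p)\leq4\lambda(p)\cdot s\,.$$
By symmetry, the Hausdorff distance between $Q_z^{-1}(p)$ and $Q_{z'}^{-1}(p)$ is at most $4\lambda(p)s$. Now $d_p\circ Q_z$ is the distance function to $Q_z^{-1}(p)$. So $d_p(Q_z(h))$ is locally $4\lambda(p)$-Lipschitz in $z$ and $1$-Lipschitz in $h$. This proves \eqref{eq: key}.

By Rademacher's theorem, at almost every regular $q\in B_{r_0}(0)$ the map $\exp_y$ has an invertible differential, whose inverse has norm $\lambda(q)$. At these points the Jacobian is at most $c/\lambda(q)$. Fix such a point $q$. Choose unit vectors $u$ and $e$ with $D\log_y(u)=\lambda(q)\,e$.

Let $p\in B_{r_0}(0)$, and let $\xi_p$ be the starting direction of a geodesic from $q$ to $p$. Applying \eqref{eq: key} and the first variation formula in the directions $\pm u$, we get
$$\lambda(q)\cdot|\langle e,\xi_p\rangle|\leq c\,\lambda(p)\,.$$
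The cone $C$ is non-negatively curved, so the map $p\mapsto d(q,p)\,\xi_p\in T_qC=\R^m$ does not decrease distances. Together with the Bishop--Gromov inequality in $Y$, this gives
\begin{align*}
\vartheta\leq c\cdot\vol(B_{r_0}(y))&\leq c\int_{B_{r_0}(0)}\frac1\lambda\\
&\leq c\int_{\mathbb S^{m-1}}\min\Big\{1,\frac1{\lambda(q)\,|\langle e,\xi\rangle|}\Big\}\,d\xi\leq c\cdot\frac{\log(1+\lambda(q))}{\lambda(q)}\,.
\end{align*}
Hence $\lambda(q)\leq b_0:=c\log(1/\vartheta)/\vartheta$ for almost all $q$.

Since $Y_\reg$ is convex and dense, $\log_y$ is $b_0$-Lipschitz on $B_{r_0/2}(y)$. Apply this to \eqref{eq: family} with $|h|=r_0/4$. By Lemma \ref{lem: rough} and homogeneity, \eqref{eq: b} holds with $b=cb_0$. Finally, geodesics between points of $B_r(y)$ stay in $B_{2r}(y)$. So \eqref{eq: roughlip} gives the claimed bound for all $r\leq r_0/2$.
\end{proof}

\end{document}
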